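\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathbb{SO}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\fro}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
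\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}

\title{TAP equations for orthogonally invariant spin glasses\\ at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ising spin glass whose couplings matrix has Haar-distributed eigenvectors. Fan, Li and Sen proved that its magnetization solves the TAP equations of Parisi and Potters when the temperature is high enough. We characterize the range of validity of these equations: in a nonzero external field, the magnetization solves them in an $L^2$ sense if and only if the overlap of two replicas concentrates. We also show that at every temperature, with no further hypothesis, the Gibbs measure splits into pure states whose magnetizations solve the TAP equations. Both results rest on a non-asymptotic bound for the error in terms of the covariance matrix of the spins. The proof combines integration by parts on the orthogonal group with Stein's method, and requires no knowledge of the free energy.
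\end{abstract}

\section{Introduction}

Mean-field theory predicts that the local magnetizations of a spin glass obey a closed system of equations. We consider this prediction for the hamiltonian
\begin{equation}\label{eq:H}
H(\sigma)=\frac{\beta}{2}\sigma^\top J\sigma+h^\top\sigma,\qquad \sigma\in\Sigma_n:=\{\pm1\}^n,
\end{equation}
where the law of $J$ is invariant under orthogonal conjugation. Different spectra for $J$ give the Sherrington--Kirkpatrick (SK) model, the Gaussian Hopfield model, and the Random Orthogonal Model (ROM) of \cite{MPR94}. The Thouless--Anderson--Palmer (TAP) equations \cite{TAP77} were extended to this family by Parisi and Potters \cite{PP95} and Opper and Winther \cite{OW01}, in the form
\begin{equation}\label{eq:TAP}
m=\tanh\Big(h+\beta Jm-\beta R\big(\beta(1-q)\big)m\Big).
\end{equation}
Here $R$ is the R-transform of the spectral law of $J$, and $q\approx\|m\|^2/n$.

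The physical prediction has two parts. The magnetization of the Gibbs measure should solve \eqref{eq:TAP} throughout the replica-symmetric phase, and beyond this phase the magnetization of each pure state should solve it. Fan, Li and Sen \cite{FLS22} proved the first part for $\beta$ below a small, non-explicit constant. In this paper we prove both parts for all $\beta$, together with a converse to the first.

\subsection{Model and main results}

Let $P(\sigma)=Z^{-1}e^{H(\sigma)}$ be the Gibbs measure, and let $\av{\cdot}$ denote the average over one or several independent replicas from $P$. Our setting is that of \cite{FLS22}, without the moment conditions on $h$.

\begin{Assumption}\label{as}
We have $J=O^\top DO$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $O$ is Haar-distributed on $\SO(n)$.
\item $D=\diag(d_1,\dots,d_n)$ is deterministic with $\sup_n\op{D}<\infty$. The law $\mu_n=\frac1n\sum_i\delta_{d_i}$ converges weakly to a law $\mu_D$ of positive variance, and $d_{\max}:=\max_id_i$ converges to $d_+:=\max\operatorname{supp}\mu_D$.
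\item $h\in\R^n$ is deterministic, and $\frac1n\sum_i\delta_{h_i}$ converges weakly to a law $\mu_H$.
\end{enumerate}
\end{Assumption}

Models with random eigenvalues, such as SK, are covered by conditioning on $D$. Put $G(s)=\int(s-x)^{-1}\mu_D(dx)$ for $s\ge d_+$, where $G(d_+)$ may be infinite, and
\[
R(z)=G^{-1}(z)-\frac1z\quad\text{for }0<z<G(d_+),\qquad R(z)=d_+-\frac1z\quad\text{for }z\ge G(d_+).
\]
We set $R(0)=\int x\,\mu_D(dx)$. The second formula is the extension familiar from spherical integrals \cite{GM05}, and it plays no role when $\beta<G(d_+)$. We write $G_n,R_n$ for the transforms of $\mu_n$. With $\sH\sim\mu_H$ and $\sG\sim\mathcal N(0,1)$ independent, the replica-symmetric fixed point equation is
\begin{equation}\label{eq:FP}
q=\E\tanh^2\big(\sH+\sqrt{v}\,\sG\big),\qquad v=\beta^2qR'\big(\beta(1-q)\big).
\end{equation}
We say that the model is \emph{replica symmetric with overlap $q$} if
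\[
\lim_{n\to\infty}\E\big\langle(\sigma^1\cdot\sigma^2/n-q)^2\big\rangle=0 .
\]

\begin{Theorem}\label{thm:iff}
Suppose Assumption \ref{as} holds, and fix any $\beta>0$ and $q\in[0,1]$.
\begin{enumerate}[label=(\alph*)]
\item If the model is replica symmetric with overlap $q$, then
\begin{equation}\label{eq:TAPq}
\lim_{n\to\infty}\frac1n\E\Big\|\av\sigma-\tanh\Big(h+\beta J\av\sigma-\beta R\big(\beta(1-q)\big)\av\sigma\Big)\Big\|^2=0.
\end{equation}
If moreover $\beta(1-q)<G(d_+)$, then $q$ solves \eqref{eq:FP}.
\item Conversely, if $\mu_H\ne\delta_0$ and \eqref{eq:TAPq} holds, then the model is replica symmetric with overlap $q$.
\end{enumerate}
\end{Theorem}

A field is needed in (b), since for $h=0$ the vector $\av\sigma=0$ solves \eqref{eq:TAP} for every $q$.

We turn to pure states. For $x\in[-1,1]^n$ define the TAP residual
\[
\Res(x)=\frac1n\Big\|x-\tanh\Big(h+\beta Jx-\beta R\big(\beta(1-\|x\|^2/n)\big)x\Big)\Big\|^2,
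\]
and define $\Res_n$ in the same way from $R_n$. A measure on $\Sigma_n$ is a \emph{pure state} if its covariance matrix has operator norm $o(n)$. Equivalently, the overlap of two samples from it has vanishing variance; see \eqref{eq:overlap}. For $S\subset[n]$, draw $\sigma^0\sim P$, and let $m_S$ and $\Gamma_S$ be the mean and covariance matrix of the \emph{pinned measure} $P(\,\cdot\mid\sigma_S=\sigma^0_S)$. The average of these measures over $\sigma^0$ is $P$.

\begin{Theorem}\label{thm:pure}
Suppose Assumption \ref{as} holds, and fix any $\beta>0$.
\begin{enumerate}[label=(\alph*)]
\item Let $N=N_n\to\infty$ with $N=o(n)$. Draw $k$ uniformly from $\{0,\dots,N-1\}$, and let $S$ consist of $k$ independent uniform sites. Then
\[
\frac1n\E\op{\Gamma_S}\le N^{-1/2}\qquad\text{and}\qquad\lim_{n\to\infty}\E\Res(m_S)=0 .
\]
\item Let $B=B_n(J)\subset\Sigma_n$ be any nonempty sets, and let $m^B$ and $\Gamma^B$ be the mean and covariance matrix of $P(\,\cdot\mid B)$. If $\E[P(B)\op{\Gamma^B}]=o(n)$, then $\E[P(B)\Res(m^B)]\to0$.
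\end{enumerate}
\end{Theorem}

Part (a) decomposes $P$ into pure states that solve the TAP equations. Part (b) shows that every pure state $P(\,\cdot\mid B)$ of non-vanishing weight solves them, however $B$ was constructed. Both theorems rest on the following estimate for finite $n$.

\begin{Theorem}\label{thm:quant}
Let $O$ be Haar-distributed on $\SO(n)$, and let $D$, $h$ and $S\subset[n]$ be deterministic. Suppose that $\beta\op D\le K$, that $|h_j|\le K$ for at least half of the sites, and that $|S|\le n/4$. There is $C=C(K)$ such that for every $\eta\in(0,1]$ with $G_n(d_{\max}+\eta/\beta)\ge\beta$,
\begin{equation}\label{eq:quant1}
\E\Res_n(m_S)\le\frac Cn\Big(\eta^{-2}\,\E\big[1+\op{\Gamma_S}\big]+|S|\Big).
\end{equation}
For arbitrary $\eta\in(0,1]$, with $p_\eta=\mu_n([d_{\max}-\eta/\beta,\infty))$,
\begin{equation}\label{eq:quant2}
\E\Res_n(m_S)\le\frac Cn\Big((\eta^{-2}+p_\eta^{-2})\,\E\big[1+\op{\Gamma_S}\big]+|S|\Big)+C\eta^2 .
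\end{equation}
\end{Theorem}

If $\beta<G(d_+)$, then \eqref{eq:quant1} applies with a fixed $\eta$ for all large $n$. For the ROM this covers every $\beta$.

We do not compute the boundary of the replica-symmetric phase, but we give two criteria for lying in it. The first yields the almost sure conclusion of \cite{FLS22} on an explicit range, with no restriction on how far the spectrum extends below its mean.

\begin{Corollary}\label{cor:explicit}
Suppose Assumption \ref{as} holds and
\begin{equation}\label{eq:explicit}
\beta\Big(d_+-\int x\,\mu_D(dx)\Big)<1 .
\end{equation}
Then \eqref{eq:FP} has a unique solution $q_*$, the model is replica symmetric with overlap $q_*$, and almost surely
\[
\lim_{n\to\infty}\frac1n\Big\|\av\sigma-\tanh\Big(h+\beta J\av\sigma-\beta R\big(\beta(1-q_*)\big)\av\sigma\Big)\Big\|^2=0 .
\]
If $\limsup_n\beta(d_{\max}-\min_id_i)<1$, then also $\E\Res_n(\av\sigma)=O(1/n)$.
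\end{Corollary}

Condition \eqref{eq:explicit} reads $\beta<1/2$ for SK, and $\beta<1$ for the ROM with $\mu_D=\frac12(\delta_1+\delta_{-1})$. The second criterion concerns the replica-symmetric functional
\[
\Psi(\mu_D,q)=\E\log2\cosh\big(\sH+\sqrt v\,\sG\big)-\frac{(1-q)v}{2}+\frac{\beta q}{2}R\big(\beta(1-q)\big)+\frac12\int_0^{\beta(1-q)}R(z)\,dz,
\]
with $v$ as in \eqref{eq:FP}. For atomless spectra, it says that Theorem \ref{thm:iff}(a) applies wherever the replica-symmetric formula for the free energy holds and persists under small changes of the spectrum.

\begin{Proposition}\label{prop:free}
Suppose Assumption \ref{as} holds, $\mu_D$ has no atoms, $\mu_H\ne\delta_0$, and $q_*$ solves \eqref{eq:FP} with $\beta(1-q_*)<G(d_+)$. For a polynomial $\varphi$, let $Z_t$ and $\mu_D^t$ be the partition function and limiting spectral law for the couplings $J+t\varphi(J)$. Suppose that for each $\varphi$ and all small $|t|$, $n^{-1}\log Z_t$ converges in probability to a constant of the form $\Psi(\mu_D^t,q_*)+o(t)$. Then the model is replica symmetric with overlap $q_*$.
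\end{Proposition}

\subsection{Related literature}

For the SK model at high temperature, the TAP equations were proved in \cite{Tal10,Cha10,ABSY21}. The mean squared error obtained in \cite{Tal10,ABSY21} has the order $1/n$ found in Corollary \ref{cor:explicit}. Chatterjee \cite{Cha10} derived the equations from a quantitative hypothesis of overlap concentration. At low temperature, Auffinger and Jagannath \cite{AJ19} proved them within pure states of generic mixed $p$-spin models whose Parisi measure has an atom at the top of its support; see also \cite{CPS21,CT22}. All of these arguments use independent Gaussian couplings.

For orthogonally invariant couplings, the free energy at small $\beta$ was computed in \cite{BS16} without a field and in \cite{FW21} with one. The proof of the TAP equations in \cite{FLS22} builds on the conditional second moment computation of \cite{FW21}. It gives no rate, and among other smallness conditions it requires the spectrum of $\beta J$ to have width less than $1/2$. Recently Fan, Misiakiewicz, Wang and Wen \cite{FMWW26} used Langevin dynamics and the log-Sobolev inequality of \cite{BB19} to obtain the replica-symmetric overlap and free energy for centered couplings with $\beta\op J<1/2$. Their results extend to some non-invariant matrices, which we do not treat. Condition \eqref{eq:explicit} contains their range, and doubles it for symmetric spectra. A variational formula for the free energy at all temperatures is announced in \cite{OAI26}; we do not use it. For spherical spins, a TAP formula for the free energy is proved in \cite{BBF26}. We know of no earlier proof of \eqref{eq:TAP} for this family of Ising models outside a high-temperature regime, nor of a converse such as Theorem \ref{thm:iff}(b).

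Several of our tools come from earlier work. The use of Stein's method for the local fields is due to Chatterjee \cite{Cha10}: Section \ref{sec:stein} adapts his choice of vector field and his ``approximation lemma'' to Haar measure, and Section \ref{sec:main} uses his Stein operator for a mixture of two Gaussians. Integration by parts for Haar measure is standard in random matrix theory; see e.g.\ \cite{CGM09}. Pinning goes back to \cite{Mon08,RT12}, and Coja-Oghlan and Perkins \cite{CP19} used it to prove an analogue of Theorem \ref{thm:pure}(a) for belief propagation on sparse graphs. The perturbation in Section \ref{sec:converse} is in the spirit of stochastic stability \cite{AC98}. Concavity of the TAP free energy, which underlies \eqref{eq:explicit}, was used for SK at $\beta<1/2$ in \cite{EMS22,DLSS26}. Spectral gap criteria that reach the same threshold for SK appear in \cite{Wan26,GSZ26}. Any dimension-free covariance bound obtained from such a criterion gives the rate $1/n$ through \eqref{eq:quant1}.

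\subsection{Outline of the proof}

Take $\beta=1$. Consider a pinned measure with mean $m$ and small covariance, and put $\xi=\sigma-m$ and $\chi=1-\|m\|^2/n$.
\begin{itemize}
\item[(i)] We integrate by parts along rotations in the plane of $\xi$ and $\varphi(J)\xi$. This shows that the spectral measure $\nu$ of $J$ in the direction $\xi$ satisfies $(\hat\lambda-x)\nu(dx)\approx\mu_n(dx)$ for some number $\hat\lambda$. Since $\nu$ is positive with mass close to $\chi$, we get $\hat\lambda\approx G_n^{-1}(\chi)$. This is how the R-transform enters.
\item[(ii)] We integrate by parts along rotations in the plane of $\xi$ and a coordinate vector $e_j$. With $a=R_n(\chi)$, this shows that $((J-a)\xi)_j$ is nearly $\mathcal N(0,a)$ and independent of $\sigma_j$. The conditional law of $\sigma_j$ given the other spins then yields the TAP equation at site $j$.
\item[(iii)] Pinning a random set of $o(n)$ spins makes the covariance small at any temperature. The pinned values are correlated with $J$, but this adds only error terms of the size already present in (i) and (ii).
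\item[(iv)] For the converse, we conjugate $J$ by $e^{tA}$ for a small random $A$. This preserves the law of $J$ and reweights the pure states. Continuing the TAP equations to complex $t$ shows that $\av\sigma$ does not respond to the reweighting. That forces linear relations between $\av\sigma$ and the pure states, which are incompatible with Theorem \ref{thm:pure} unless there is only one state.
\end{itemize}

\section{Preliminaries}

\subsection{Model rescaling}

Replacing $D$ by $\beta(D-n^{-1}\Tr D\cdot I)$ and $\beta$ by $1$ leaves $P$ and $\Res_n$ unchanged. It changes $\Res$ and the error in \eqref{eq:TAPq} by $o(1)$. After enlarging $K\ge1$, we therefore assume
\[
\beta=1,\qquad\Tr J=0,\qquad\op J\le K,\qquad\#\{j:|h_j|\le K\}\ge n/2 .
\]
By Lemma \ref{lem:R}, $0\le R_n\le K$, the functions $R_n$ and $R$ are $16K^2$-Lipschitz, and $R_n\to R$ uniformly on $[0,1]$. Hence $\Res-\Res_n\to0$ uniformly, and $\Res$ is $Cn^{-1/2}$-Lipschitz.

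\subsection{Pinned measures}

Let $i_1,i_2,\dots$ be uniform sites, independent of each other and of $(O,\sigma^0)$. Write $m_k,\Gamma_k$ for $m_S,\Gamma_S$ when $S=\{i_1,\dots,i_k\}$, and $\E'$ for expectation given $O$. Under $\E'$ the sequence $m_k$ is a martingale. Revealing the spin at a new site $j$ changes $m_k$ by $\Gamma_ke_j(\sigma^0_j-m_{k,j})/(\Gamma_k)_{jj}$, whose conditional second moment is at least $\|\Gamma_ke_j\|^2$. At sites already revealed, $\Gamma_ke_j=0$. Thus
\begin{equation}\label{eq:pin}
\E'\fro{\Gamma_k}^2\le n\,\E'\big[\|m_{k+1}\|^2-\|m_k\|^2\big],\qquad\text{and so}\qquad\frac1N\sum_{k<N}\E'\op{\Gamma_k}\le\frac n{\sqrt N}.
\end{equation}
By the law of total covariance, for any vector $x$ depending only on $O$,
\begin{equation}\label{eq:total}
\op{\Gamma_\varnothing}\le\E'\op{\Gamma_S}+\E'\|m_S-x\|^2 .
\end{equation}

Now fix $S$ with $|S|\le n/4$, and let $\tau=\sigma^0_S$. \emph{From here on $\av\cdot$ denotes the average under $P(\,\cdot\mid\sigma_S=\tau)$}, and $\av\cdot_\varnothing$ the average under $P$. We write
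\[
m=\av\sigma,\quad\xi=\sigma-m,\quad\Gamma=\av{\xi\xi^\top},\quad\chi=1-\frac{\|m\|^2}n,\quad\lambda=G_n^{-1}(\chi),\quad a=R_n(\chi)=\lambda-\frac1\chi .
\]
For a scalar or vector function $F$ of $\sigma$, and a matrix $M$ not depending on $\sigma$,
\begin{equation}\label{eq:cov}
\fro{\av{\xi F^\top}}^2\le\op\Gamma\av{\|F\|^2},\qquad\av{\|M\xi\|^2}\le\op\Gamma\fro M^2 .
\end{equation}
We also have
\begin{equation}\label{eq:overlap}
\big\langle(\sigma^1\cdot\sigma^2/n-q)^2\big\rangle=(1-\chi-q)^2+n^{-2}\big(\fro\Gamma^2+2m^\top\Gamma m\big),
\end{equation}
where the last term lies between $\op\Gamma^2/n^2$ and $3\op\Gamma/n$.

Let $\ell_j=h_j+(J\sigma)_j$. For $j\notin S$, the conditional mean of $\sigma_j$ given the other spins is $\tanh(\ell_j-J_{jj}\sigma_j)$. Hence $1-m_j^2\ge\av{e^{-2|\ell_j|-2K}}$. At least $n/4$ of these sites have $|h_j|\le K$, and $\sum_j|(J\sigma)_j|\le Kn$. Jensen's inequality gives the deterministic bound
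\begin{equation}\label{eq:chi}
\chi\ge\tfrac14e^{-12K}.
\end{equation}

\subsection{Integration by parts}

Write $u\wedge v=uv^\top-vu^\top$. For antisymmetric $A$ let $\partial_AF=\frac d{dt}F(e^{tA}Je^{-tA})|_{t=0}$, with $\sigma$ and $\tau$ held fixed. If $A$ itself depends on $J$ or $\sigma$, it is substituted after differentiating. For a scalar $F$ and a vector $U$, set
\[
\partial_{ij}=\partial_{e_i\wedge e_j},\qquad\nabla F=(\partial_{ij}F)_{i,j},\qquad(\Div U)_j=\sum_i\partial_{ij}U_i .
\]
Then $\partial_{u\wedge v}F=u^\top(\nabla F)v$. From $\partial_A\varphi(J)=[A,\varphi(J)]$ one computes, for a constant vector $x$,
\begin{equation}\label{eq:rules}
\Div(\varphi(J)x)=n\varphi(J)x-\Tr\varphi(J)\,x,\qquad\nabla H=\Omega:=\sigma\wedge J\sigma,\qquad\nabla\av F=\av{\nabla F}+\av{F(\Omega-\av\Omega)} .
\end{equation}
In particular $\partial_Am=\av{\xi\,\partial_AH}$. Note that $\fro\Omega\le2Kn$ and $\|\Omega e_j\|\le\sqrt n\,(K+|(J\sigma)_j|)$.

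The pair $(O,\tau)$ has density $e^\pi$ with respect to Haar measure times counting measure, where $\pi=\log P(\sigma_S=\tau)$. With $L=\nabla\pi$, invariance of Haar measure gives
\begin{equation}\label{eq:IBP}
\E[\partial_{ij}F+L_{ij}F]=0\qquad\text{for all smooth }F(J,\tau).
\end{equation}
We have $\partial_A\pi=\av{\partial_AH}-\av{\partial_AH}_\varnothing$. Similarly, $\partial_A^2\pi$ is the difference between the values of $\av{\partial_A^2H}+\Var(\partial_AH)$ under the two measures. Since $|\partial_A^2H|\le2Kn\op A^2$, the bounds
\begin{equation}\label{eq:pi}
|\partial_A\pi|\le C\vartheta\|A\|_H,\qquad|\partial_A^2\pi|\le C\vartheta\|A\|_H^2,\qquad\|A\|_H^2:=n\op A^2+\av{(\partial_AH)^2}+\av{(\partial_AH)^2}_\varnothing
\end{equation}
hold with $\vartheta=1$. The proof of Theorem \ref{thm:quant} uses the law of $(O,\tau)$ only through \eqref{eq:IBP} and \eqref{eq:pi}. We carry $\vartheta\ge1$ as a parameter, because we will tilt this law in Section \ref{sec:explicit}; in all other applications $\vartheta=1$. Put
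\[
\gamma=\vartheta^2(1+\op\Gamma),\qquad b_j=1+\av{(J\sigma)_j^2}+\av{(J\sigma)_j^2}_\varnothing,\qquad\text{so that}\quad\sum_jb_j\le Cn .
\]
We have $\|A\|_H\le Cn\op A$ and $\|u\wedge e_j\|_H^2\le Cnb_j\|u\|^2$. Taking $A=L$ and $A=u\wedge e_j$ in \eqref{eq:pi} gives
\begin{equation}\label{eq:L}
\fro L\le C\vartheta n,\qquad\|Le_j\|\le C\vartheta\sqrt{nb_j},\qquad|\partial^2_{u\wedge e_j}\pi|\le C\vartheta nb_j\|u\|^2 .
\end{equation}
Finally, $nJ_{jj}=\sum_i\partial_{ij}J_{ij}$ by \eqref{eq:rules}. So \eqref{eq:IBP} gives
$n\E J_{jj}^2=-\E[\partial_{Je_j\wedge e_j}J_{jj}+J_{jj}\,Je_j\cdot Le_j]\le C+C\vartheta\,\E[\sqrt{nb_j}\,|J_{jj}|]$, whence
\begin{equation}\label{eq:diag}
\E J_{jj}^2\le C\vartheta^2\,\E b_j/n .
\end{equation}

\subsection{Notation and conventions}

We use $\|\cdot\|$ for the Euclidean norm of vectors and tensors, and $\op\cdot$, $\fro\cdot$ for the operator and Frobenius norms. For a measure $\mu$ we write $\mu(\varphi)=\int\varphi\,d\mu$, with $x$ denoting the identity function. In the proof of Theorem \ref{thm:quant}, the constants $C,c>0$ depend only on $K$; elsewhere they may also depend on other quantities fixed as $n\to\infty$. The models for different $n$ are defined on one probability space, with any coupling, and all asymptotic statements may be applied along subsequences. Since $\tanh$ is strictly increasing, we have the following fact.
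\begin{equation}\label{eq:tanh}
\parbox{0.85\textwidth}{If $z,z'\in\R^n$ have tight empirical laws and $\|\tanh z-\tanh z'\|=o(\sqrt n)$, then the empirical law of $z-z'$ converges to $\delta_0$.}
\end{equation}

\section{Proof of the main results}\label{sec:main}

Define the following functions of $\sigma$:
\[
\nu(\varphi)=\frac1n\xi^\top\varphi(J)\xi,\qquad\hat\lambda=\frac{1+\nu(x)}\chi,\qquad w=(J-aI)\xi .
\]
Set $\Delta=\E\gamma/n$ and $\Lambda=\gamma+n\av{(\hat\lambda-\lambda)^2}$. By \eqref{eq:chi}, $|\lambda|,|\hat\lambda|\le C$. Theorem \ref{thm:quant} rests on two lemmas.

\begin{Lemma}\label{lem:spec}
\begin{enumerate}[label=(\alph*)]
\item Let $V_\varphi=\nu((\hat\lambda-x)\varphi)-\mu_n(\varphi)$. If $\varphi$ is deterministic and $|\varphi|\le1$ on the spectrum of $J$, then $\E\av{V_\varphi^2}\le C\Delta$.
\item For $\eta\in(0,1]$, we have $\E\av{(\hat\lambda-\lambda)^2}\le C(\eta^{-2}+p_\eta^{-2})\Delta+C\eta^2$. If $G_n(d_{\max}+\eta)\ge1$, then $\E\av{(\hat\lambda-\lambda)^2}\le C\eta^{-2}\Delta$.
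\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lem:stein}
Let $F_j:\{\pm1\}\times\R\to\R$ be deterministic smooth functions with $|F_j|,|F_j'|\le1$, where the prime refers to the second variable. Put $f_j=F_j(\sigma_j,\ell_j)$ and $f_j'=F_j'(\sigma_j,\ell_j)$. Then
\[
\sum_{j=1}^n\E\av{w_jf_j-af_j'}^2\le C\,\E\Lambda .
\]
\end{Lemma}

Theorem \ref{thm:iff} requires two more, both under Assumption \ref{as} and with $S=\varnothing$.

\begin{Lemma}\label{lem:FP}
If the model is replica symmetric with overlap $q$, and $1-q<G(d_+)$, then $q$ solves \eqref{eq:FP}.
\end{Lemma}

\begin{Lemma}\label{lem:converse}
If $\mu_H\ne\delta_0$ and \eqref{eq:TAPq} holds, then $\E\op\Gamma=o(n)$.
\end{Lemma}

These lemmas are proved in Sections \ref{sec:spec}--\ref{sec:converse}. We first deduce the theorems from them.

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Fix $j\notin S$ and let $z=h_j+(Jm)_j-am_j$, so that $\ell_j=z+w_j+a\sigma_j$. For $s\in[-1,1]$ put
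\[
g_s(\ell)=\frac{e^{s\ell}}{\cosh\ell},\qquad c_s=\frac{e^{-sz+a(1-s^2)/2}}{2\cosh z}.
\]
Then $|g_s|\le2$, $|g_s'|\le4$ and $0\le c_s\le e^{K/2}$. Since $g_s'=(s-\tanh\ell)g_s$,
\[
w_jg_s(\ell_j)-ag_s'(\ell_j)=(\ell_j-z-as)g_s(\ell_j)-a(\sigma_j-\tanh\ell_j)g_s(\ell_j).
\]
The last term has average $O(|J_{jj}|)$, because its average vanishes when $\ell_j$ is replaced by $\ell_j-J_{jj}\sigma_j$. For the first term,
\[
\int_{-1}^1c_s(\ell-z-as)g_s(\ell)\,ds=\Big[c_sg_s(\ell)\Big]_{s=-1}^{s=1}=\frac{\sinh(\ell-z)}{\cosh\ell\cosh z}=\tanh\ell-\tanh z .
\]
As $m_j=\av{\tanh\ell_j}+O(|J_{jj}|)$, we obtain
\[
|m_j-\tanh z|\le C\int_{-1}^1\big|\av{w_jg_s(\ell_j)-ag_s'(\ell_j)}\big|\,ds+C|J_{jj}| .
\]
Square, sum over $j\notin S$, and apply Lemma \ref{lem:stein} for each $s$, together with \eqref{eq:diag}. Each site of $S$ contributes at most $4$ to $n\Res_n(m)$, so
\begin{equation}\label{eq:master}
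\E\Res_n(m)\le C\big(\Delta+\E\av{(\hat\lambda-\lambda)^2}+|S|/n\big).
\end{equation}
Both bounds now follow from Lemma \ref{lem:spec}(b).
\end{proof}

Under Assumption \ref{as}, $\liminf_np_\eta>0$ for each $\eta>0$. Optimizing \eqref{eq:quant2} over $\eta$ gives a nondecreasing function $\eps(\cdot)$, with $\eps(\delta)\to0$ as $\delta\to0$, such that
\begin{equation}\label{eq:soft}
\limsup_{n\to\infty}\E\Res(m_S)\le\eps\Big(\limsup_{n\to\infty}\frac1n\E\op{\Gamma_S}\Big).
\end{equation}
This holds for any random sets $S$ of size $o(n)$ that are independent of $(O,\sigma^0)$.

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Part (a) follows from \eqref{eq:pin} and \eqref{eq:soft}. For (b), draw $S$ as in (a), but with $N$ fixed. Let $E$ range over the at most $2^N$ cells $\{\sigma_S=\tau\}$. Then
\[
P(B\cap E)(m^E-m^B)=\av{\mathbf 1_{B\cap E}(\sigma-m^B)}_\varnothing-\av{\mathbf 1_{B\cap E}(\sigma-m^E)}_\varnothing ,
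\]
and by Cauchy--Schwarz this has norm at most $P(B)\op{\Gamma^B}^{1/2}+P(E)\op{\Gamma^E}^{1/2}$. Summing over $E$ and using the Lipschitz bound for $\Res$,
\[
\E[P(B)\Res(m^B)]\le\E\Res(m_S)+C\,\E\sqrt{\op{\Gamma_S}/n}+C2^N\,\E\Big[P(B)\sqrt{\op{\Gamma^B}/n}\Big].
\]
The limit superior of the right side is at most $\eps(N^{-1/2})+CN^{-1/4}$. Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Take $S=\varnothing$. By \eqref{eq:overlap}, replica symmetry with overlap $q$ is equivalent to the pair of conditions $\E\op\Gamma=o(n)$ and $\|m\|^2/n\to q$ in probability. So (a) follows from \eqref{eq:soft} and Lemma \ref{lem:FP}.

For (b), Lemma \ref{lem:converse} gives the first condition, and then $\E\Res(m)\to0$ by \eqref{eq:soft}. Every subsequence has a further subsequence along which both $\Res(m)$ and the error in \eqref{eq:TAPq} tend to zero almost surely. Fix such an outcome and a limit point $q'$ of $\|m\|^2/n$. If $q'=0$, then \eqref{eq:tanh} with $z=h+Jm-R(1-q)m$ and $z'=0$ gives $\mu_H=\delta_0$. Hence $q'>0$. By \eqref{eq:tanh} again, the empirical law of $(R(1-q)-R(1-q'))m$ converges to $\delta_0$. Thus $R(1-q)=R(1-q')$, and $q'=q$ because $R$ is strictly increasing. This proves the second condition.
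\end{proof}

\section{The spectral measure of the fluctuations}\label{sec:spec}

\begin{proof}[Proof of Lemma \ref{lem:spec}]
(a) Let $\Phi=\varphi(J)$ and
\[
W=\nu(\varphi)\big(1+\nu(x)\big)-\nu(1)\big(\mu_n(\varphi)+\nu(x\varphi)\big).
\]
We apply \eqref{eq:IBP} to $F=\av{W(\Phi\xi)_i\xi_j}$ and sum over $i,j$. There are four contributions. Write $\mathcal E=n^{3/2}\sqrt{\gamma\av{W^2}}$.

\emph{The Gibbs weights and $L$} contribute $\av{W(\Phi\xi)^\top(\Omega-\av\Omega+L)\xi}$. By \eqref{eq:cov} and \eqref{eq:L}, $\av{\|(L-\av\Omega)\xi\|^2}\le C\gamma n^2$, so the part involving $L-\av\Omega$ is $O(\mathcal E)$. Next,
\[
(\Phi\xi)^\top\Omega\xi=(\Phi\xi\cdot\sigma)(\xi\cdot J\sigma)-(\Phi\xi\cdot J\sigma)(\xi\cdot\sigma).
\]
Each factor is $O(n)$. Replacing $\sigma$ by $\xi$ in one factor changes it by a linear function of $\xi$, whose second moment is at most $Cn\gamma$. The contribution is therefore $n^2\av{W(\nu(\varphi)\nu(x)-\nu(x\varphi)\nu(1))}+O(\mathcal E)$.

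\emph{The derivative of $\Phi$} contributes exactly $n^2\av{W(\nu(\varphi)-\mu_n(\varphi)\nu(1))}$, by \eqref{eq:rules}.

\emph{The derivatives of the two factors $\xi$} contribute, since $\partial_{ij}\xi=-\av{\xi\Omega_{ij}}$,
\[
-\av{W\xi}\cdot\av{\Omega^\top\Phi\xi}-\av{W\Phi\xi}\cdot\av{\Omega\xi}.
\]
This is $O(\mathcal E)$, because $\|\av{W\xi}\|^2\le\gamma\av{W^2}$ and $\op\Omega\|\xi\|\le Cn^{3/2}$.

\emph{The derivative of $W$} contributes $\av{\partial_AW}$, where $A=\Phi\xi\wedge\xi$. As $W$ is a polynomial in bounded quantities of the form $\nu(\cdot)$,
\[
|\partial_AW|\le C\big(\op A+\|\partial_Am\|/\sqrt n\big),\qquad\op A\le Cn .
\]
With $\sigma'$ a second replica, two applications of \eqref{eq:cov} give
\[
\av{\|\partial_Am\|^2}\le\gamma\big\langle\big((\Phi\xi)^\top\Omega(\sigma')\xi\big)^2\big\rangle\le C\gamma^2n^3 .
\]
So this contribution is $O(n\gamma)$.

The main terms add up to $n^2\av{W^2}$. Hence $n^2\E\av{W^2}\le C\E[\mathcal E+n\gamma]$, and Cauchy--Schwarz gives $\E\av{W^2}\le C\Delta$. Finally, $\nu(1)=\chi-2m\cdot\xi/n$, so that $\E\av{(\nu(1)-\chi)^2}\le4\Delta$. Since
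\[
\chi V_\varphi=W+(\nu(1)-\chi)\big(\mu_n(\varphi)+\nu(x\varphi)\big),
\]
part (a) follows from \eqref{eq:chi}.

(b) Let $s=\max(\lambda,d_{\max}+\eta)$ and $\varphi_s(x)=1/(s-x)$. The function $\varphi_s$ is random, but on the spectrum of $J$,
\[
\varphi_s(x)=\frac1{s+K}+\int_{-K}^{d_{\max}}\frac{\mathbf 1\{x>t\}}{(s-t)^2}\,dt .
\]
We use linearity of $V$, the bound $(s-t)^{-2}\le(d_{\max}+\eta-t)^{-2}$, Minkowski's inequality and part (a). They show that $\mathcal R=|V_{\varphi_s}|+|\nu(1)-\chi|$ satisfies $\E\av{\mathcal R^2}\le C\eta^{-2}\Delta$. By the definition of $V$,
\[
(\hat\lambda-s)\,\nu(\varphi_s)=V_{\varphi_s}+(\chi-\nu(1))-(\chi-G_n(s)).
\]
Here $\chi-G_n(s)\ge0$, with equality if $s=\lambda$. Also $\nu(\varphi_s)\ge c\,\nu(1)\ge c(\chi-\mathcal R)$, since $s\le C$. As $\hat\lambda-s$ is bounded and $\chi\ge c$, we conclude that
\[
\hat\lambda-s\le C\mathcal R\quad\text{always},\qquad|\hat\lambda-\lambda|\le C\mathcal R\quad\text{if }s=\lambda .
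\]
If $G_n(d_{\max}+\eta)\ge1$, then $s=\lambda$ always, which proves the second claim.

For the first claim, let $\varphi$ be the indicator of $[d_{\max}-\eta,\infty)$. On the event $\hat\lambda\le d_{\max}-\eta$ we have $V_\varphi\le-p_\eta$. By (a), this event has probability at most $Cp_\eta^{-2}\Delta$ under $\E\av\cdot$. Off this event, if $s\neq\lambda$, then $\lambda\in(d_{\max},d_{\max}+\eta)$, and so $|\hat\lambda-\lambda|\le2\eta+C\mathcal R$.
\end{proof}

\section{Gaussianity of the local fields}\label{sec:stein}

We begin with a Haar analogue of the approximation lemma of \cite{Cha10}.

\begin{Lemma}\label{lem:iso}
Fix $j$ and a smooth function $U(J,\tau)\in\R^n$. Let $X=\sum_i(\partial_{ij}+L_{ij})U_i$ and $M=(\partial_{kj}U_i)_{i,k}$. Then
\[
\E X^2\le C\,\E\big[\fro M^2+\vartheta nb_j\|U\|^2+|U\cdot\Div U|\big].
\]
\end{Lemma}

\begin{proof}
Since $\partial_{jj}=0$, all sums may be restricted to indices different from $j$. For such indices, $[\partial_{ij},\partial_{kj}]=\partial_{ik}$. Two applications of \eqref{eq:IBP} give
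\begin{align*}
\E X^2=-\E\sum_iU_i\partial_{ij}X
&=-\E\sum_{i,k\ne j}U_i\Big[(\partial_{kj}+L_{kj})\partial_{ij}U_k+\partial_{ik}U_k+(\partial_{ij}L_{kj})U_k\Big]\\
&=\E\Big[\Tr M^2-\sum_{i,k\ne j}U_i\partial_{ik}U_k-\partial^2_{U\wedge e_j}\pi\Big].
\end{align*}
The first term is at most $\fro M^2$, and the last is bounded by \eqref{eq:L}. The sum of $U_i\partial_{ik}U_k$ over all $i,k$ equals $-U\cdot\Div U$. The terms with $i=j$ or $k=j$ add up to at most $2\sqrt n\,\|U\|\fro M\le n\|U\|^2+\fro M^2$ in absolute value.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stein}]
Fix $j$, write $f=f_j$ and $\bar f=f-\av f$, and apply Lemma \ref{lem:iso} to $U=\av{\xi f}$. By \eqref{eq:cov}, $\vartheta^2\|U\|^2\le\gamma$. By \eqref{eq:rules},
\[
\partial_{ik}U=\av{\xi\,T_{ik}},\qquad T=f'\nabla\ell_j+\bar f(\Omega-\av\Omega),\qquad\nabla\ell_j=e_j\wedge J\sigma-Je_j\wedge\sigma .
\]
We have $\op{\nabla\ell_j}\le C\sqrt n$, and for $u\in[-2,2]^n$,
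\begin{equation}\label{eq:dl}
u^\top(\nabla\ell_j)e_j=u_j(J\sigma)_j-u\cdot J\sigma-(Ju)_j\sigma_j+J_{jj}\,u\cdot\sigma=-u\cdot J\sigma+O(\sqrt n+n|J_{jj}|).
\end{equation}
Since $M=\av{\xi(Te_j)^\top}$, \eqref{eq:cov} gives $\fro M^2\le\gamma\av{\|Te_j\|^2}\le Cn\gamma b_j$.

To compute $\Div U=\av{T^\top\xi}$, put
\[
\alpha_1=\xi\cdot\sigma-n\chi=-m\cdot\xi,\qquad\alpha_2=\xi\cdot J\sigma-na\chi=Jm\cdot\xi+n\chi(\hat\lambda-\lambda).
\]
Then $\av{\alpha_1^2+\alpha_2^2}\le Cn\Lambda$, and
\[
\Omega^\top\xi=(\xi\cdot\sigma)J\sigma-(\xi\cdot J\sigma)\sigma=n\chi(J-aI)\sigma+\alpha_1J\sigma-\alpha_2\sigma .
\]
Since $\av{\bar f\sigma}=\av{\bar f\xi}=U$, it follows that
\begin{equation}\label{eq:divU}
\Div U=\av{f'(\nabla\ell_j)^\top\xi}+n\chi(J-aI)U+\av{\bar f(\alpha_1J\sigma-\alpha_2\sigma)}-\av\Omega^\top U .
\end{equation}
Each of the four terms has norm at most $Cn\sqrt\Lambda$, so $|U\cdot\Div U|\le Cn\Lambda$. Lemma \ref{lem:iso} now gives
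\begin{equation}\label{eq:Xsmall}
\E X^2\le Cn\,\E[\Lambda b_j].
\end{equation}

On the other hand, $X=(\Div U)_j+U\cdot Le_j$. Take the $j$th coordinate in \eqref{eq:divU}. By \eqref{eq:dl} with $u=\xi$, the first term is $-na\chi\av{f'}+O(\sqrt{n\Lambda}+n|J_{jj}|)$. The second is $n\chi\av{w_jf}$. The remaining two, and also $U\cdot Le_j$, are $O(\sqrt{n\Lambda b_j})$ by Cauchy--Schwarz and \eqref{eq:L}. Thus
\[
X=n\chi\av{w_jf-af'}+O\big(\sqrt{n\Lambda b_j}+n|J_{jj}|\big).
\]
Together with \eqref{eq:Xsmall}, \eqref{eq:diag} and \eqref{eq:chi}, this shows that $\E\av{w_jf-af'}^2\le C\E[\Lambda b_j]/n$. Sum over $j$, using $\sum_jb_j\le Cn$.
\end{proof}

\section{Identifying the overlap}\label{sec:FP}

\begin{proof}[Proof of Lemma \ref{lem:FP}]
Here $S=\varnothing$, so $L=0$. By hypothesis and Lemma \ref{lem:spec}(b), $\E\Lambda=o(n)$, and $\chi,a,\lambda$ converge in probability. In this proof we let these letters denote the limits $\chi=1-q>0$, $a=R(\chi)$ and $\lambda=G^{-1}(\chi)>d_+$, and we define $w$ with this $a$. Write $\approx$ for equality up to a term tending to zero in $L^1$. Put
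\[
y=(J-aI)m,\qquad g(x)=\frac1{\lambda-x},\qquad v=qR'(\chi)=\frac q{\chi^2}-\frac q{\mu_D(g^2)} .
\]

For smooth vectors $U,U'$ of norm $O(\sqrt n)$, let
\[
\mathcal D(U,U')=n^{-2}\sum_{i,j}\partial_{ij}(U_iU_j')=n^{-2}\big(U'\cdot\Div U-U\cdot\Div U'\big).
\]
Suppose $\mathcal D(U,U')\approx\Theta$, where $\Theta$ is bounded and $|\partial_A\Theta|\le C(\op A+\|\partial_Am\|/\sqrt n)$. Since $\|\partial_Am\|\le Cn\sqrt\gamma\op A$, \eqref{eq:IBP} gives
\begin{equation}\label{eq:principle}
\E|\Theta|^2=-n^{-2}\,\E\,\partial_{U\wedge U'}\overline\Theta+o(1)\le C\,\E\sqrt{\gamma/n}+o(1)\to0 .
\end{equation}
We apply this twice.

\emph{The variance.} For $\Phi=\varphi(J)$, \eqref{eq:rules} gives
\[
\Div(\Phi m)=n\Phi m-n\mu_n(\varphi)m+\av{(\Phi\xi\cdot\sigma)J\sigma-(\Phi\xi\cdot J\sigma)\sigma}.
\]
By \eqref{eq:cov}, the last average equals $n\av{\nu(\varphi)}Jm-n\av{\nu(x\varphi)}m$, up to a vector of norm $O(n\sqrt\gamma)$. Lemma \ref{lem:spec}, applied to $g\varphi$ and $xg\varphi$, gives $\av{\nu(\varphi)}\approx\mu_D(g\varphi)$ and $\av{\nu(x\varphi)}\approx\lambda\mu_D(g\varphi)-\mu_D(\varphi)$ for $\varphi\in\{1,g\}$. So, up to a vector of expected norm $o(\sqrt n)$,
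\[
n^{-1}\Div(\Phi m)=\Phi m-\mu_D(g\varphi)(\lambda I-J)m .
\]
For $\varphi=1$ the right side is $\chi y$. Since $(\lambda I-J)m=m/\chi-y$, we get
\[
\mathcal D(g(J)m,m)\approx\chi q-\mu_D(g^2)\Big(\frac q\chi-\frac{m\cdot y}n\Big)=\mu_D(g^2)\Big(\frac{m\cdot y}n-\chi v\Big).
\]
By \eqref{eq:principle}, $m\cdot y/n\approx\chi v$. That is, $m\cdot Jm/n\approx aq+\chi v$.

\emph{The law of $y$.} Apply Lemma \ref{lem:stein} to the real and imaginary parts of $\sigma_j^ke^{\ii t(\ell_j-h_j-a\sigma_j)}=\sigma_j^ke^{\ii t(y_j+w_j)}$, for $k=0,1$. It shows that
\[
\frac d{dt}\Big(e^{at^2/2}\av{\sigma_j^ke^{\ii tw_j}}\Big)=\ii e^{at^2/2}\av{(w_j-\ii at)\sigma_j^ke^{\ii tw_j}}
\]
tends to zero in mean square, on average over $j$ and locally uniformly in $t$. In the same sense, therefore,
\begin{equation}\label{eq:wgauss}
\av{e^{\ii tw_j}}\to e^{-at^2/2},\qquad\av{\xi_je^{\ii tw_j}}\to0 .
\end{equation}
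Fix $s,t\in\R$, and let $f_j=e^{\ii sh_j+\ii t(y_j+w_j)}$ and $U_j'=\av{f_j}$, so that $f_j'=\ii tf_j$. By \eqref{eq:rules} and \eqref{eq:dl},
\[
\partial_{m\wedge e_j}U_j'=-\av{f_j'\,m\cdot J\sigma}+\big\langle(f_j-\av{f_j})\big[(m\cdot\sigma)(J\sigma)_j-(m\cdot J\sigma)\sigma_j\big]\big\rangle+O(\sqrt n+n|J_{jj}|).
\]
After summing over $j$ and dividing by $n^2$, we may replace $m\cdot\sigma$ by $nq$ and $m\cdot J\sigma$ by $n(aq+\chi v)$. This gives
\begin{align*}
\mathcal D(m,U')&\approx\frac1n\sum_j\Big[\chi y_j\av{f_j}+q\av{w_jf_j-af_j'}-\chi v\av{f_j'+\xi_jf_j}\Big]\\
&\approx\chi e^{-at^2/2}\cdot\frac1n\sum_j(y_j-\ii tv)e^{\ii sh_j+\ii ty_j},
\end{align*}
by Lemma \ref{lem:stein} and \eqref{eq:wgauss}. The last expression is bounded, and its gradient in $y$ has norm $O(n^{-1/2})$. So it tends to zero by \eqref{eq:principle}. Integrating in $t$ as before, we find that $n^{-1}\sum_je^{\ii sh_j+\ii ty_j}\approx e^{-vt^2/2}\,\E e^{\ii s\sH}$.

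Thus the empirical law of $(h_j,y_j)$ converges weakly, in probability, to the law of $(\sH,\sqrt v\,\sG)$. By \eqref{eq:soft}, $q\approx n^{-1}\sum_j\tanh^2(h_j+y_j)$, and \eqref{eq:FP} follows.
\end{proof}

\section{Necessity of replica symmetry}\label{sec:converse}

In this section we prove Lemma \ref{lem:converse}. We assume its hypotheses, take $S=\varnothing$, and write $a_*=R(1-q)$.

\subsection{Insensitivity to small rotations}

\begin{Lemma}\label{lem:tensor}
We have $\E\|\av{\xi\otimes\Omega\otimes\Omega}\|^2=o(n^5)$.
\end{Lemma}

\begin{proof}
Let $A$ be antisymmetric and independent of $J$, with independent $\mathcal N(0,n^{-2})$ entries above the diagonal. For real $t$, the matrix $J_t=e^{tA}Je^{-tA}$ has the same law as $J$. Let $H_t$ and $m(t)$ be its hamiltonian and magnetization. Put
\[
g=\partial_AH,\qquad b=\tfrac12\E_A\partial_A^2H,\qquad E_t=e^{tg+t^2b}.
\]
Given $J$, the process $g$ is centered Gaussian, with bounded covariance $\Tr(\Omega(\sigma)^\top\Omega(\sigma'))/2n^2$. Since $\E\op A^2\le C/n$, we have $|b|\le C$, and the Gaussian Poincar\'e inequality gives $\Var_A(\partial_A^2H)\le C/n$. The event $\op A\le3n^{-1/2}$ has probability tending to one. On it, Taylor's formula shows that $H_t-H-\log E_t$ is bounded and tends to zero in $L^2(\E\av\cdot)$. Also $\av{E_t}$ and $1/\av{E_t}$ have bounded moments. Hence, for each real $t$,
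\begin{equation}\label{eq:mt}
n^{-1/2}\big\|m(t)-\av{\sigma E_t}/\av{E_t}\big\|\to0\quad\text{and}\quad\op{J_t-J}\to0\qquad\text{in probability.}
\end{equation}

Let $j$ be an independent uniform site, and $\zeta=\ell_j-a_*\sigma_j$. Define random entire functions
\[
Z_n^\pm(t)=\av{\mathbf 1\{\sigma_j=\pm1\}E_t},\qquad M_n(t)=\av{\zeta E_t},\qquad t\in\mathbb C .
\]
They are bounded in modulus by $\av{(1+|\zeta|)e^{cg^2}}e^{C|t|^2}$, and the prefactor is tight if $c$ is small. By Montel's theorem their laws are tight for locally uniform convergence. Let $(Z^+,Z^-,M)$ be any subsequential limit in law. These are entire functions of order at most two. The sum $Z=Z^++Z^-$ is positive on $\R$, since $Z(t)Z(-t)\ge e^{-Ct^2}$ there by Cauchy--Schwarz.

Apply \eqref{eq:TAPq} to $J_t$ and use \eqref{eq:mt}. Almost surely, for all rational and hence all real $t$,
\[
\frac{Z^+-Z^-}Z=\tanh\frac MZ,\qquad\text{that is,}\qquad\frac{Z^+}{Z^-}=\exp\frac{2M}Z .
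\]
The second identity extends to $\mathbb C$ minus a discrete set. Its left side is meromorphic, whereas a pole of $M/Z$ would give its right side an essential singularity. So $M/Z$ is entire, and $Z^+$ and $Z^-$ have the same zeros with the same multiplicities. By Hadamard's factorization theorem, $M/Z$ is a polynomial.

For real $t$, the law of $M(t)/Z(t)$ is the limit of the law of $h_j+(J_tm(t))_j-a_*m_j(t)$, which does not depend on $t$. A nonconstant polynomial diverges as $t\to\infty$, so $M/Z$ is almost surely constant. Then so is $(Z^+-Z^-)/Z$. This holds for every subsequential limit, so $\av{\xi_jE_t}\to0$ in probability for each real $t$. By uniform integrability, $\E\|\av{\xi E_t}\|^2=o(n)$.

Let $r_t(\sigma)=\E_AE_t$, so that $r_t=1+O(t^2)$ uniformly for $|t|\le1$. Computing the Gaussian expectation and expanding the exponential,
\[
\E_A\|\av{\xi E_t}\|^2=\Big\langle\xi^1\cdot\xi^2\,r_t(\sigma^1)r_t(\sigma^2)\exp\frac{t^2\Tr(\Omega(\sigma^1)^\top\Omega(\sigma^2))}{2n^2}\Big\rangle=\sum_{k\ge0}\frac{t^{2k}\,\|\av{r_t\,\xi\otimes\Omega^{\otimes k}}\|^2}{k!\,(2n^2)^k}.
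\]
The term $k=2$ gives $\E\|\av{r_t\,\xi\otimes\Omega\otimes\Omega}\|^2=o(n^5)$ for each $t\ne0$. Since $\|\xi\otimes\Omega\otimes\Omega\|^2\le Cn^5$, the lemma follows on letting $t\to0$.
\end{proof}

\subsection{Uniqueness of the pure state}

For a vector $x$ and an antisymmetric matrix $\omega$, let $(x\wedge\omega)_{ijk}=x_i\omega_{jk}+x_j\omega_{ki}+x_k\omega_{ij}$. Then
\begin{equation}\label{eq:wedge}
\|x\wedge(u\wedge v)\|=\sqrt3\,\fro{u\wedge v}\operatorname{dist}\big(x,\operatorname{span}(u,v)\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:converse}]
Suppose that $\E\op\Gamma\ge c_0n$ along a subsequence, where $c_0>0$. Pass to a further subsequence along which $Q_k=\lim_n\E\|m_k\|^2/n$ exists for each $k$. The sequence $Q_k$ increases to a limit $Q_\infty$; put $\delta_k=Q_\infty-Q_k$. By \eqref{eq:pin}, $\limsup_n\E\op{\Gamma_k}/n\le\sqrt{\delta_k}$.

\emph{Step 1: linear relations.} Fix $k$. Let $\Pi$ be the orthogonal projection onto the span of all possible values of $m_k$ and $Jm_k$, given $O$ and $i_1,\dots,i_k$. It has rank at most $2^{k+1}$, and it fixes $m$ and $Jm$. For $l>k$,
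\[
\E\|\Pi\sigma^0-m_k\|^2=\E\|\Pi(\sigma^0-m_l)\|^2+\E\|\Pi(m_l-m_k)\|^2\le2^{k+1}\E\op{\Gamma_l}+\E\|m_l-m_k\|^2 .
\]
The same bound, multiplied by $K^2$, holds for $\Pi J\sigma^0-Jm_k$. Let $\omega(\sigma)=\Pi\sigma\wedge\Pi J\sigma=\Pi\Omega\Pi$. Letting $n\to\infty$ and then $l\to\infty$, we get
\[
\limsup_nn^{-2}\,\E\fro{\omega(\sigma^0)-m_k\wedge Jm_k}^2\le C\delta_k .
\]
Since $\Pi\sigma\wedge\omega=0$, we have $\av{\|m\wedge\omega\|^2}=-\av{(\Pi\xi\wedge\omega)\cdot(m\wedge\omega)}$. Expand this in an orthonormal basis of the range of $\Pi$. The number of terms depends only on $k$, and each is at most $\sqrt n\,\|\av{\xi\otimes\Omega\otimes\Omega}\|$. By Lemma \ref{lem:tensor}, the expectation is $o(n^3)$. The same argument applies to $Jm\wedge\omega=-\Pi J\xi\wedge\omega$. Therefore
\[
\limsup_n\E\,\mathcal A(m_k)\le C\delta_k,\qquad\mathcal A(x):=n^{-3}\big(\|m\wedge(x\wedge Jx)\|^2+\|Jm\wedge(x\wedge Jx)\|^2\big).
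\]

Now take $x=m_{k}$ with $k=k_n\to\infty$ slowly. Then $\E\mathcal A(x)\to0$, and $\E\Res(x)\to0$ by \eqref{eq:soft}. By \eqref{eq:total}, $\E\|x-m\|^2\ge c_0n/2$ for large $n$, so $\|x-m\|^2\ge c_0n/4$ with probability at least $c_0/16$. Along a further subsequence, $\mathcal A(x)$, $\Res(x)$ and the error in \eqref{eq:TAPq} tend to zero almost surely, while with positive probability $\|x-m\|^2\ge c_0n/4$ infinitely often. Fix an outcome with these properties for which the conclusion of Lemma \ref{lem:rigid} holds, and keep only those $n$ with $\|x-m\|^2\ge c_0n/4$.

\emph{Step 2: a contradiction.} We pass to subsequences freely. We may assume that $R(1-\|x\|^2/n)\to a'$, and that the empirical law of $(h_j,x_j,(Jx)_j,m_j,(Jm)_j)$ converges weakly to the law of some $(\sH,\sX,\sY,\sX',\sY')$. With $\sZ=\sH+\sY-a'\sX$,
\[
\sX=\tanh\sZ,\qquad\sX'=\tanh(\sH+\sY'-a_*\sX'),\qquad\PP(\sX\ne\sX')>0 .
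\]
If $\sX=0$ almost surely, then $\|x\|=o(\sqrt n)$, so $\sY=0$ and $\sH=0$, contrary to hypothesis. Likewise $\sX'$ is not almost surely zero. The pair $(\sX,\sY)$ is a function of $(\sH,\sZ)$, so Lemma \ref{lem:rigid} shows:
\begin{equation}\label{eq:nonatomic}
\text{the conditional law of $\sZ$ given $\sH$ is not almost surely purely atomic.}
\end{equation}

If $\fro{x\wedge Jx}=o(n)$ along a subsequence, then $\sY=\alpha\sX$ for a constant $\alpha$, and $\sZ=\sH+(\alpha-a')\tanh\sZ$. This leaves finitely many values of $\sZ$ for each $\sH$, contradicting \eqref{eq:nonatomic}. So $\fro{x\wedge Jx}\ge cn$. By \eqref{eq:wedge}, $m$ and $Jm$ are then within $o(\sqrt n)$ of linear combinations of $x$ and $Jx$ with bounded coefficients. Hence there are constants $c_1,\dots,c_4$ such that almost surely
\[
\sX'=c_1\tanh\sZ+c_2(\sZ-\sH)=\tanh\big(\sH+c_3\tanh\sZ+c_4(\sZ-\sH)\big).
\]
The second equality is a real-analytic equation in $\sZ$. By \eqref{eq:nonatomic}, there is a value $h_0$ of $\sH$ for which it holds identically in $\sZ\in\R$. Boundedness forces $c_2=0$. If $c_4=0$, then $c_1u=\tanh(h_0+c_3u)$ for all $|u|<1$. This forces $c_1=0$ and $\sX'=0$, which was excluded. If $c_4\neq0$, letting $\sZ\to\infty$ gives $c_1=\pm1$.

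Since $\PP(\sX\ne\sX')>0$, the only case left is $\sX'=-\sX$. Then $\|m+x\|=o(\sqrt n)$, so $\sY'=-\sY$ and $-\sZ=\sH-\sY+a_*\sX$. Adding the definition of $\sZ$ gives $2\sH=(a'-a_*)\tanh\sZ$. If $a'=a_*$, then $\sH=0$. Otherwise $\sZ$ is a function of $\sH$, contradicting \eqref{eq:nonatomic}.
\end{proof}

\section{Criteria for replica symmetry}

\subsection{An explicit temperature range}\label{sec:explicit}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
After rescaling, there is $\eta>0$ with $d_{\max}\le1-\eta$ for all large $n$. Lemma \ref{lem:R2} applies to $\mu_n$ and to $\mu_D$. In particular, $G_n(d_{\max}+\eta)\ge1$ and $G(d_+)>1$. Consider the TAP free energy on $[-1,1]^n$,
\[
\mathcal F(x)=\frac12x^\top Jx+h^\top x-\sum_j\int_0^{x_j}\tanh^{-1}(t)\,dt+\frac n2\int_0^{\chi(x)}R_n(z)\,dz,\qquad\chi(x)=1-\frac{\|x\|^2}n .
\]
In the open cube its gradient is $z(x)-\tanh^{-1}x$, where $z(x)=h+Jx-R_n(\chi(x))x$. Its Hessian is
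\[
J-R_n(\chi(x))I-I+\frac{2R_n'(\chi(x))}n\,xx^\top-\diag\Big(\frac{x_j^2}{1-x_j^2}\Big).
\]
By Cauchy--Schwarz, $xx^\top\preceq n\chi(x)\diag(x_j^2/(1-x_j^2))$. Since $2zR_n'(z)\le1$, the Hessian is at most $-\eta I$. So $\mathcal F$ has a unique maximizer $m_*=m_*(J)$, which is interior because $\tanh^{-1}$ diverges at $\pm1$. Thus $\Res_n(m_*)=0$. At the point $x'=\tanh z(x)$ the gradient equals $z(x')-z(x)$, so strong concavity gives $\|x'-m_*\|\le C\|x'-x\|$. Hence
\begin{equation}\label{eq:stable}
c\Res_n(x)\le\frac1n\|x-m_*\|^2\le C\Res_n(x)\qquad\text{for all }x\in[-1,1]^n .
\end{equation}

Let $\Xi=\Res_n(m_\varnothing)$. For $\theta\ge0$, let $\E_\theta$ denote expectation when the law of $O$ is tilted by $e^{\theta\Xi}$. Differentiating the Gibbs average gives $\|\partial_A^km_\varnothing\|\le C\sqrt n\,\|A\|_H^k$ for $k=1,2$. The same bounds hold for $z(m_\varnothing)$, because $R_n'$ and $R_n''$ are bounded on the range allowed by \eqref{eq:chi}. So $|\partial_A^k\Xi|\le C\|A\|_H^k$, and the tilted law satisfies \eqref{eq:pi} with $\vartheta=1+\theta$.

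Draw $S$ as in Theorem \ref{thm:pure}(a), with $N=\lceil n^{2/3}\rceil$. The bound \eqref{eq:pin} holds for every $O$. Thus \eqref{eq:master}, Lemma \ref{lem:spec}(b) and \eqref{eq:stable} give
\[
\frac1n\E_\theta\|m_S-m_*\|^2\le C(1+\theta)^2n^{-1/3}.
\]
At $\theta=0$, this and \eqref{eq:total} show that $\E\op{\Gamma_\varnothing}=o(n)$. Since $m_\varnothing=\E'm_S$, Jensen's inequality and \eqref{eq:stable} also give $\E_\theta\Xi\le C(1+\theta)^2n^{-1/3}$. Therefore $\log\E e^{\theta\Xi}=\int_0^\theta\E_t\Xi\,dt\le C$ for $\theta=n^{1/9}$. By Markov's inequality and the Borel--Cantelli lemma, $\Xi\to0$ almost surely, and then $\|m_\varnothing-m_*\|=o(\sqrt n)$ almost surely.

Strong concavity also gives $\|m_*(J)-m_*(J')\|\le\eta^{-1}\sqrt n\op{J-J'}$. So $\|m_*\|^2/n$ is a $C$-Lipschitz function of $O$ in the Frobenius norm. Such a function deviates from its mean by more than $t$ with probability at most $2e^{-cnt^2}$ \cite[Theorem 4.4.27]{AGZ10}. Along any subsequence on which the mean converges to some $q$, the model is therefore replica symmetric with overlap $q$. By Lemmas \ref{lem:FP} and \ref{lem:R2}, $q$ is the unique solution $q_*$ of \eqref{eq:FP}. Hence $\|m_\varnothing\|^2/n\to q_*$ almost surely. Together with $\Xi\to0$, this proves the first claims.

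For the rate we use \cite[Theorem 1]{EKZ22}: if $0\preceq M\prec I$, then the measure on $\Sigma_n$ proportional to $\exp(\frac12\sigma^\top M\sigma+h^\top\sigma)$ satisfies $(1-\op M)\Var f\le\sum_j\E\Var(f\mid(\sigma_i)_{i\ne j})$ for all $f$. Taking $M=J-(\min_id_i)I$ and $f$ linear gives $\op{\Gamma_\varnothing}\le C$. Now apply \eqref{eq:quant1}.
\end{proof}

\subsection{From the free energy to the overlap}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Note that $q_*>0$, since $\mu_H\ne\delta_0$. Let $\lambda_*=G^{-1}(1-q_*)$, $g(x)=1/(\lambda_*-x)$ and $\delta=q_*/\mu_D(g^2)$. Define the measures $\rho_*=\delta g^2\mu_D$ and $\rho=g\mu_D+\rho_*$.

We first differentiate $\Psi(\mu_D^t,q_*)$ at $t=0$. Its partial derivative in $v$ vanishes by \eqref{eq:FP}. The $t$-derivative of $R(z)$ is $\mu_D(\varphi/(s-x)^2)/\mu_D(1/(s-x)^2)$, where $s=G^{-1}(z)$. Changing variables from $z$ to $s$ in the integral, we find that the derivative of $\Psi$ is $\rho(\varphi)/2$. The hypothesis and Chernoff's bound now show that $\sigma^\top\varphi(J)\sigma/n\to\rho(\varphi)$ in probability under $\E\av\cdot_\varnothing$, for every polynomial $\varphi$.

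Let $Q_\varphi=\sigma^1\cdot\varphi(J)\sigma^2/n$, and define a measure on $\R^2$ by
\[
\kappa_n=n^{-2}\sum_{k,l}\E\av{(O\sigma)_k(O\sigma)_l}_\varnothing^2\,\delta_{(d_k,d_l)},\qquad\text{so that}\quad\kappa_n(\varphi\otimes\psi)=\E\av{Q_\varphi Q_\psi}_\varnothing .
\]
By Cauchy--Schwarz, any limit point $\kappa$ satisfies $\kappa\le\rho\otimes\rho$. As $\rho$ has no atoms, $\kappa$ gives no mass to the diagonal. Apply \eqref{eq:IBP}, with $S=\varnothing$, to $\av{(\varphi(J)\sigma)_i(\psi(J)\sigma)_j}_\varnothing$, sum over $i,j$, and divide by $n^2$. By \eqref{eq:rules}, the limit is
\[
\rho(\varphi)\mu_D(\psi)-\mu_D(\varphi)\rho(\psi)+\iint\varphi(x)\psi(y)(y-x)\,d(\rho\otimes\rho-\kappa)=0 .
\]
The density $r=g+\delta g^2$ of $\rho$ satisfies $r(x)-r(y)+(y-x)r(x)r(y)=(y-x)\delta^2g(x)^2g(y)^2$. Hence $\kappa=\rho_*\otimes\rho_*$, and $\E\av{Q_\varphi^2}_\varnothing\to\rho_*(\varphi)^2$.

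Draw $S$ as in Theorem \ref{thm:pure}(a). Cauchy--Schwarz over the at most $2^N$ cells gives
\[
n^{-1}\E|m_S^\top\varphi(J)m_S|\le2^{N/2}\big(\E\av{Q_\varphi^2}_\varnothing\big)^{1/2}.
\]
Apply this to $\varphi-\rho_*(\varphi)/q_*$, and let $N\to\infty$ slowly enough. With $\zeta=\|m_S\|^2/(nq_*)$, we get $m_S^\top\varphi(J)m_S/n-\zeta\rho_*(\varphi)\to0$ in probability, for all polynomials $\varphi$. So $\av{\nu(\varphi)}-(\rho-\zeta\rho_*)(\varphi)\to0$ for the pinned measure. By Lemma \ref{lem:spec}, every limit point in law of $(\lambda,\zeta)$ satisfies $(\lambda-x)(\rho-\zeta\rho_*)=\mu_D$ almost surely. That is,
\[
(\lambda-x)\big(\lambda_*+(1-\zeta)\delta-x\big)=(\lambda_*-x)^2
\]
on the infinite set $\operatorname{supp}\mu_D$. Thus $\zeta=1$, and $\|m_S\|^2/n\to q_*$ in probability.

Let $m^1,m^2$ be the values of $m_S$ obtained from two independent samples $\sigma^1,\sigma^2\sim P$. By \eqref{eq:pin}, $Q_1-m^1\cdot m^2/n\to0$ in $L^2$, so $\E(m^1\cdot m^2/n)^2\to q_*^2$. It follows that $\min_\pm\|m^1\pm m^2\|=o(\sqrt n)$ in probability. Both vectors have vanishing residual, by Theorem \ref{thm:pure}(a). If $\|m^1+m^2\|=o(\sqrt n)$, this would give $\|\tanh(y+h)-\tanh(y-h)\|=o(\sqrt n)$ for $y=(J-R(1-q_*)I)m^1$, which \eqref{eq:tanh} excludes. So $\|m^1-m^2\|=o(\sqrt n)$ and $Q_1\to q_*$ in probability.
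\end{proof}

\appendix

\section{Properties of the R-transform}

Let $\mu$ be a centered law on $[-K,K]$ with positive variance, upper edge $d$, and transforms $G,R$. For $0<z<G(d)$ put
\[
a=R(z),\qquad u(x)=\frac1{1+z(a-x)},\qquad V=\mu\big((u-1)^2\big)>0 .
\]
Then $\mu(u)=1$. Also $0<a\le d$, because $1/s<G(s)\le1/(s-d)$ for $s>d$. Differentiating $G^{-1}$ gives
\begin{equation}\label{eq:Rder}
z^2R'(z)=\frac V{1+V},\qquad z^3R''(z)=2\Big(\frac{\mu(u^3)}{(1+V)^3}-1\Big).
\end{equation}

\begin{Lemma}\label{lem:R}
The function $R$ is strictly increasing and $16K^2$-Lipschitz on $[0,\infty)$, with values in $[0,d]$. Under Assumption \ref{as}, $R_n$ converges to the transform of $\mu_D$ uniformly on $[0,1]$.
\end{Lemma}

\begin{proof}
On both branches $0<R'(z)\le z^{-2}$, which suffices for $z\ge1/(2K)$. For smaller $z$ we have $z<G(d)$ and $u\le2$. Then $|u-1|=z|x-a|u\le4Kz$, so $R'(z)\le V/z^2\le16K^2$. Under Assumption \ref{as}, $d_{\max}\to d_+$ and $G_n\to G$ on $(d_+,\infty)$. So $G_n^{-1}(z)$ converges to $G^{-1}(z)$ if $z<G(d_+)$, and to $d_+$ otherwise. The Lipschitz bound makes the convergence of $R_n$ uniform.
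\end{proof}

\begin{Lemma}\label{lem:R2}
Suppose $d\le1-\eta$ for some $\eta>0$. Then $G(d+\eta)\ge1$, and for $z\in(0,1]$ we have $2zR'(z)\le1$ and $|R''(z)|\le2(\eta z)^{-3}$. Moreover \eqref{eq:FP}, with $\beta=1$, has exactly one solution in $[0,1]$.
\end{Lemma}

\begin{proof}
The first claim follows from $G(s)\ge1/s$, and the bound on $R''$ from \eqref{eq:Rder} and $u\le1/\eta$. Write $q=1-z$, and note that $u\le u_+:=1/(q+za)$. We have
\[
1+V=\mu(u^2)\le u_+,\qquad V\le u_+\,\mu\big((u-1)^2/u\big)=u_+za .
\]
By \eqref{eq:Rder}, these give $zR'\le1-a$ and $zR'\le a/(q+2za)$ respectively. The first bound is at most $1/2$ when $a\ge1/2$, and the second when $a\le1/2$.

Next we bound the derivative of $v(q)=qR'(1-q)$. By Cauchy--Schwarz, $\mu(u^3)\ge(1+V)^2$, so $R''\ge-2R'/z$. Also $\mu(u^3)=1+3V+\mu((u-1)^3)\le(1+V)^3+(u_+-1)V$ and $q(u_+-1)\le z$, so $qR''\le2R'$. Thus
\[
-R'(z)\le v'(q)\le R'(z)+2v/z .
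\]

Let $\phi(v)=\E\tanh^2(\sH+\sqrt v\,\sG)$ and $k_v(x)=\E\sech^2(x+\sqrt v\,\sG)$. Then $\phi'(v)=-\frac12\E k_v''(\sH)$, and at a solution of \eqref{eq:FP} we have $\E k_v(\sH)=z>0$. Since $(\sech^2)''<4\sech^2$, it follows that $\phi'>-2z$. The function $f(x)=e^{x^2}\sech^2x$ is log-convex. Hence so is
\[
e^{x^2/(1+2v)}k_v(x)=\frac1{\sqrt{1+2v}}\,\E f\Big(\frac x{1+2v}+\sqrt{\frac v{1+2v}}\,\sG\Big).
\]
Therefore $k_v''\ge-2k_v/(1+2v)$, and $\phi'\le z/(1+2v)$.

If $\phi'\ge0$, then $\phi'v'\le(zR'+2v)/(1+2v)<1$. If $\phi'<0$, then $\phi'v'<2zR'\le1$. So $\phi(v(q))-q$ has negative derivative at each of its zeros, and has at most one zero. It has one, because it is nonnegative at $q=0$ and negative at $q=1$.
\end{proof}

\section{An auxiliary lemma}

\begin{Lemma}\label{lem:rigid}
Under Assumption \ref{as}, the following holds almost surely. Let $x=x^{(n)}\in[-1,1]^n$ be any vectors. Suppose that, along a subsequence, the empirical law of $(h_j,x_j,(Jx)_j)$ converges weakly to the law of $(\sH,\sX,\sY)$, where $\PP(\sX\ne0)>0$. Then the conditional law of $(\sX,\sY)$ given $\sH$ is not almost surely purely atomic.
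\end{Lemma}

\begin{proof}
We first show that for some $c,C>0$, all large $n$, all $\eps\in(0,1/C)$, and all deterministic $x\ne0$ and $y$,
\begin{equation}\label{eq:smallball}
\PP(\|Jx-y\|\le\eps\|x\|)\le(C\eps)^{cn}.
\end{equation}
Take $\|x\|=1$. Given the uniform unit vector $u=Ox$, the component of $Jx$ orthogonal to $x$ is uniform on the sphere of radius $r=\min_\alpha\|(D-\alpha I)u\|$ in $x^\perp$. As $\mu_D$ has positive variance, there are $c'>0$ and index sets $I_1,I_2$ of size $\lceil c'n\rceil$ whose eigenvalues lie in two intervals at distance at least $2c'$. Thus $r\ge c'\min(\|u_{I_1}\|,\|u_{I_2}\|)$, and $\PP(r\le\sqrt\eps)\le2(C\sqrt\eps)^{c'n}$. When $r>\sqrt\eps$, the event in \eqref{eq:smallball} confines a uniform unit vector of $x^\perp$ to a ball of radius $\sqrt\eps$. This has probability at most $(C\sqrt\eps)^{n-2}$, which proves \eqref{eq:smallball}.

Let $\delta=c/4$. Fix an integer $k$, rationals $\kappa,\eps>0$, and polynomial maps $\phi_1,\dots,\phi_k:\R\to\R^2$ with rational coefficients. Let $\mathcal X$ be the set of $(x,y)\in\R^{2n}$ such that $\|x\|\ge\kappa\sqrt n$, $\|(x,y)\|\le2K\sqrt n$, and
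\[
\min_{l\le k}\|(x_j,y_j)-\phi_l(h_j)\|<\eps\quad\text{for all but at most $\delta n$ sites }j .
\]
Record for each site either an index $l$ or that the site is exceptional, and take an $\eps\sqrt n$-net in the exceptional coordinates. This shows that $\mathcal X$ contains a $4\eps\sqrt n$-net of size at most $(k+1)^n(C/\eps)^{2\delta n}$. If $(x,Jx)\in\mathcal X$ for some $x$, then some net point $(x',y')$ satisfies $\|Jx'-y'\|\le C\eps\|x'\|/\kappa$. By \eqref{eq:smallball}, this has probability at most
\[
(k+1)^n(C/\eps)^{cn/2}(C\eps/\kappa)^{cn}\le2^{-n},\qquad\text{provided }\eps\le\eps_0(k,\kappa).
\]
So almost surely, for each of the countably many such choices of parameters, $\mathcal X$ contains no point $(x,Jx)$ once $n$ is large.

Suppose now that the conditional law in the statement is almost surely purely atomic. Choose $\kappa$ with $\kappa^2<\E\sX^2$. Choose $k$ so that, with probability greater than $1-\delta/2$, the pair $(\sX,\sY)$ is one of the $k$ heaviest atoms of its conditional law. These atoms can be listed as measurable functions of $\sH$, and each such function is a limit in probability of polynomials with rational coefficients. For rational $\eps\le\eps_0(k,\kappa)$ we can therefore find $\phi_1,\dots,\phi_k$ such that
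\[
\PP\Big(\min_l\|(\sX,\sY)-\phi_l(\sH)\|<\eps\Big)>1-\delta .
\]
This event is defined by an open set. Weak convergence then gives $(x,Jx)\in\mathcal X$ for infinitely many $n$, a contradiction.
\end{proof}

\end{document}
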